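\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The sharp uniqueness threshold for the Lin--Ni--Takagi problem on rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive solutions of $-\Delta u+\lambda u=u^p$ with Neumann boundary conditions on a rectangle with sides $a\ge b$. For every $p>1$ we prove that all solutions are one-dimensional if $(p-1)\lambda ab\le 2\pi$. On no rectangle can $2\pi$ be replaced by a larger constant independent of $p$. It follows that for $a\ge \pi b/2$ a nonconstant solution exists if and only if $(p-1)\lambda>\pi^2/a^2$, and that these are exactly the rectangles on which this holds for all $p$. We also obtain sharp Sobolev inequalities on rectangles and symmetry results on flat tori.
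\end{abstract}

\section{Introduction}

Consider the Lin--Ni--Takagi problem
\begin{equation}\label{LNT}
-\Delta u+\lambda u=u^p,\quad u>0\quad\text{in }\Omega,\qquad \partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
where $p>1$, $\lambda>0$, $u\in H^1(\Omega)$, and
\[
\Omega=(0,a)\times(0,b),\qquad a\ge b>0 .
\]
Let $\|\cdot\|_q$ be the $L^q$ norm for the probability measure $dx\,dy/(ab)$. Up to constant factors, the solutions of \eqref{LNT} are the positive critical points of
\[
J(v):=\frac{\lambda^{-1}\|\nabla v\|_2^2+\|v\|_2^2}{\|v\|_{p+1}^2}.
\]
By compactness of the Sobolev embedding $J$ attains its infimum, and the corresponding solutions are called least energy solutions. Throughout the paper we write
\[
\mu:=(p-1)\lambda .
\]

Problem \eqref{LNT} describes steady states of the Keller--Segel model with logarithmic sensitivity and of the shadow Gierer--Meinhardt system (see \cite{LNT,Ni,NT1,NT2}). It always has the constant solution $\lambda^{1/(p-1)}$. Lin, Ni and Takagi \cite{LNT} showed, for smooth bounded domains and subcritical $p$, that there is no other solution when $\lambda$ is small. On the other hand, the constant does not minimize $J$ once $\mu$ exceeds the first nonzero Neumann eigenvalue $\mu_1$, which equals $\pi^2/a^2$ on our rectangle. The basic problem is to locate the value of $\mu$ at which nonconstant solutions first appear, and in particular to decide whether it is $\mu_1$.

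The answer is $\mu_1$ on an interval. It is also the first eigenvalue on round spheres, by the work of Bidaut-V\'eron and V\'eron \cite{BVV}, whose proof uses positive curvature. Sharp symmetry thresholds are known for decaying solutions on infinite cylinders \cite{DEL2}; see also \cite{BW}. For bounded flat domains, the best estimate we are aware of is the following one. It was proved on closed manifolds by Licois and V\'eron \cite{LV} (see also \cite{DEL1}) and on convex domains by Dolbeault and Kowalczyk \cite{DK}. We state it in dimension two.

\medskip\noindent
{\bf Theorem A.} (\cite{LV,DK}) On a flat torus, on a rectangle, or on a smooth bounded convex planar domain, all solutions of \eqref{LNT} are constant if $\mu<\frac{8}{p+8}\,\mu_1$.

\medskip
This leaves the interval $\frac{8}{p+8}\mu_1\le\mu\le\mu_1$ open for every $p$, and its lower end tends to zero as $p\to\infty$. In this paper we close the gap for all $p$ on every rectangle with $a\ge\pi b/2$. On the remaining rectangles we find the best threshold that is independent of $p$. Set
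\[
\mu_*:=\min\Big\{\frac{\pi^2}{a^2},\ \frac{2\pi}{ab}\Big\}.
\]

\begin{theorem}\label{main}
Let $p>1$ and $\mu ab\le 2\pi$. Then every solution of \eqref{LNT} is independent of $y$. If $\mu\le\mu_*$, then the constant is the only solution.
\end{theorem}

Both numbers in the definition of $\mu_*$ are optimal. Part (i) of the next statement is classical.

\begin{theorem}\label{sharp}
{\rm (i)} If $\mu>\pi^2/a^2$, then for every $p>1$ the least energy solutions of \eqref{LNT} are nonconstant.

{\rm (ii)} Fix $\mu$ with $\mu ab>2\pi$, and let $\lambda=\mu/(p-1)$. Then for all large $p$ the least energy solutions depend on both variables.
\end{theorem}

\begin{corollary}\label{cor}
{\rm (i)} Let $a\ge\pi b/2$ and $p>1$. Then \eqref{LNT} has a nonconstant solution if and only if $(p-1)\lambda>\pi^2/a^2$. If $a<\pi b/2$, this equivalence fails for all large $p$.

{\rm (ii)} On every rectangle, for all $q>2$ and $v\in H^1(\Omega)$,
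\begin{equation}\label{sob}
\|v\|_q^2\le\|v\|_2^2+\frac{q-2}{\mu_*}\|\nabla v\|_2^2 ,
\end{equation}
with equality only for constants. No number larger than $\mu_*$ works for all $q$. If $a\ge\pi b/2$, then $\mu_*$ is optimal for each $q$.
\end{corollary}

Theorem \ref{main} is deduced from a result on an arbitrary flat torus $T$, not necessarily rectangular. We write $\mu_1(T)$ for its first nonzero eigenvalue. A function on $T$ is called one-dimensional if $\partial_e u\equiv0$ for some vector $e\ne0$.

\begin{theorem}\label{torus}
Let $p>1$ and let $u$ be a positive solution of $-\Delta u+\lambda u=u^p$ on a flat two-dimensional torus $T$ with $\mu|T|\le8\pi$. Assume that either $u(-z)=u(z)$ on $T$, or $p\le2$. Then $u$ is one-dimensional. If in addition $\mu\le\mu_1(T)$, then $u$ is constant.
\end{theorem}

Formally, the limit $p\to\infty$ with $\mu$ fixed is the mean field equation $\Delta w+\mu(e^w-1)=0$. For that equation, one-dimensional symmetry for $\mu|T|\le8\pi$ was proved by Lin and Lucia \cite{LL2} for minimizers on rectangular tori, by Gui and Moradifam \cite{GM2} for all solutions on rectangular tori, and by Gu, Gui, Hu and Li \cite{GGHL} on all flat tori. Related isoperimetric criteria for uniqueness are given in \cite{LL1,Lu}. From \cite{LL2,GM2,GGHL} we take the strategy of producing simply connected nodal domains, by differentiation or by reflection at a critical point, and showing that each one consumes a fixed share of the total mass.

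In those papers the share is measured by Bol's inequality or by the sphere covering inequality \cite{GM1}. Both require a curvature bound $\Delta\log V+V\ge0$. For the natural choice $V=(p-1)u^{p-1}$ one finds
\[
\Delta\log V+V=\mu-(p-1)\frac{|\nabla u|^2}{u^2},
\]
which has no sign. We replace these tools by an inequality that involves a free conformal factor, which may be smaller than the potential. We then construct such a factor for each $p$, with no loss in the constant $8\pi$.

Theorem \ref{torus} is proved in Section 2, and the results on rectangles in Section 3.

\section{Proof of one-dimensional symmetry on tori}

Replacing $u(z)$ by $\lambda^{-1/(p-1)}u(z/\sqrt\mu)$, we may assume in this section that
\begin{equation}\label{eq}
\Delta u+f(u)=0\quad\text{on }T,\qquad f(t):=\frac{t^p-t}{p-1}.
\end{equation}
The conditions $\mu|T|\le8\pi$ and $\mu\le\mu_1(T)$ then become $|T|\le8\pi$ and $\mu_1(T)\ge1$.

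\begin{definition}
Let $V\in C(T)$. A $V$-disc is a simply connected domain $D\subset T$ for which there is $\phi\in H^1_0(D)\setminus\{0\}$ with
\[
\int_D|\nabla\phi|^2\le\int_DV\phi^2 .
\]
\end{definition}

Clearly a $V$-disc is a $\tilde V$-disc whenever $\tilde V\ge V$. If $g=V$ and $\Delta\log V+V\ge0$, the next lemma is the classical bound $\int_DV\ge4\pi$ (see \cite{Ba,LL2}). The function $P$ in its proof is modelled on the one used by Dong \cite{Do} to count singular points of eigenfunctions.

\begin{lemma}\label{area}
Let $D$ be a $V$-disc and let $g\in C^\infty(T)$ be positive. Then
\begin{equation}\label{4pi}
\int_D\max\Big\{g,\ -\Delta\log g+\frac{2V(V-g)_+}{g}\Big\}\ge4\pi .
\end{equation}
\end{lemma}
{\bf Proof.} Let $W\in C^\infty(T)$ satisfy $W>\max\{V,g\}$. The quadratic form of $-\Delta-W$ is then negative at some function in $C_c^\infty(D)$.

The domain $D$ lifts to a simply connected planar domain of finite area, so it is a conformal image of the unit disc. For $0<r<1$ let $D_r$ be the image of the concentric disc of radius $r$. The first Dirichlet eigenvalue of $-\Delta-W$ on $D_r$ is continuous in $r$, positive for small $r$, and negative for $r$ near $1$. Hence for some $r$ there is $\psi\in C^\infty(\overline{D_r})$ with
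\[
\Delta\psi+W\psi=0,\quad\psi>0\quad\text{in }D_r,\qquad\psi=0\quad\text{on }\partial D_r .
\]
By Hopf's lemma, $P:=|\nabla\psi|^2+\frac12g\psi^2$ is positive on $\overline{D_r}$. Thus the vector field
\[
Z:=\frac1P\Big(\nabla^2\psi\,\nabla\psi-\Delta\psi\,\nabla\psi+\frac14\psi^2\nabla g-\frac12g\psi\nabla\psi\Big)
\]
is smooth on $\overline{D_r}$. On the boundary, the outer normal is $\nu=-\nabla\psi/|\nabla\psi|$, and
\[
Z\cdot\nu=\frac{\Delta\psi-\nabla^2\psi(\nu,\nu)}{|\nabla\psi|}=-\kappa,
\]
where $\kappa$ is the curvature of $\partial D_r$. Since $\int_{\partial D_r}\kappa=2\pi$, we get
\begin{equation}\label{flux}
-2\int_{D_r}\dv Z=4\pi .
\end{equation}

We now estimate $\dv Z$ at interior points where $\nabla\psi\ne0$. Put
\[
\tau=\frac{|\nabla\psi|^2}{P},\qquad\sigma=1-\tau,\qquad\xi=\frac{\nabla\psi}{\psi},\qquad\gamma=\frac12\nabla\log g,
\]
and
\[
K=\frac{\nabla^2\psi\,\nabla\psi-\Delta\psi\,\nabla\psi}{|\nabla\psi|^2}=\nabla\log|\nabla\psi|+\frac{W\xi}{|\xi|^2}.
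\]
Then $Z=\tau K+\sigma(\gamma-\xi)$. If $\vartheta$ is a local branch of the argument of $\nabla\psi$, then $K=(-\vartheta_y,\vartheta_x)$, so $\dv K=0$. Moreover $\dv\xi=-W-|\xi|^2$, and
\[
\nabla\tau=-\nabla\sigma=2\sigma\tau\zeta,\qquad\text{where}\quad\zeta:=\frac12\nabla\log\frac\tau\sigma=\nabla\log|\nabla\psi|-\xi-\gamma .
\]
Therefore
\[
\dv Z=2\sigma\tau\,\zeta\cdot\Big(\zeta+\Big(2+\frac{W}{|\xi|^2}\Big)\xi\Big)+\sigma\Big(\frac12\Delta\log g+W+|\xi|^2\Big).
\]
Using $\zeta\cdot(\zeta+\eta)\ge-|\eta|^2/4$ and $2\sigma|\xi|^2=\tau g$, we obtain
\[
-2\dv Z\le\frac2g(\tau g+\sigma W)^2-\sigma\Delta\log g-2\sigma W-\tau g .
\]
With $\tau=1-\sigma$, the right side is a convex function of $\sigma\in[0,1]$. It is therefore at most the larger of its values at $\sigma=0$ and $\sigma=1$:
\begin{equation}\label{pointwise}
-2\dv Z\le\max\Big\{g,\ -\Delta\log g+\frac{2W(W-g)}g\Big\}.
\end{equation}
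Since $\Delta\psi<0$, the set $\{\nabla\psi\ne0\}$ is dense, and \eqref{pointwise} holds on all of $D_r$. Its right side is positive, so by \eqref{flux} its integral over $D$ is at least $4\pi$. Letting $W\to\max\{V,g\}$ uniformly gives \eqref{4pi}. \hfill$\Box$

\medskip
We will choose $g$ to be a log-concave function of the solution. Fix
\[
\delta:=\frac1{p+3},\qquad c:=p\delta,\qquad k:=p-c=p(1-\delta).
\]
The function $e^{k(t-1)-\delta}$ is smaller than $f'(t)$ at $t=1$, and larger for large $t$. Let $t_1>1$ be the first point to the right of $1$ at which the two agree, and define
\[
G(t):=\begin{cases}e^{k(t-1)-\delta},&0<t\le t_1,\\ f'(t),&t\ge t_1,\end{cases}\qquad L:=\log G .
\]

\begin{lemma}\label{G}
The function $L$ is increasing and concave on $(0,\infty)$, and
\begin{align}
G&\le1+(c+L')f&&\text{for }t\ne t_1,\label{A}\\
\frac{2f'(f'-G)_+}{G}&<1+cf&&\text{for all }t>0.\label{B}
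\end{align}
Inequality \eqref{A} is strict for $t\le1$.
\end{lemma}
{\bf Proof.} Let $Q:=1+pf$. We use the elementary relations
\begin{equation}\label{rel}
tf'=t+pf,\qquad tf''=(p-1)f'+1,\qquad f'\le Q,\qquad f'\le t^p .
\end{equation}
The third follows from the first because $f/t\le f$, and the fourth is Young's inequality. Since $Q'=pf'\le pQ$ and $Q(1)=1$,
\begin{equation}\label{Qlow}
Q(t)\ge e^{-p(1-t)}\qquad\text{for }0\le t\le1 .
\end{equation}
In particular $Q>0$ and $1+cf=1-\delta+\delta Q>0$ for all $t>0$.

For $t<t_1$ we have $L'=k$. For $t>t_1$,
\begin{equation}\label{Lprime}
L'=\frac{p-1+1/f'}{t}
\end{equation}
is positive and decreasing. Since $f'>G$ on $[1,t_1)$, with equality at $t_1$, we have $L'(t_1+)\le k$. Hence $L$ is increasing and concave.

\medskip\noindent
{\it Proof of \eqref{A} for $t<t_1$.} Here \eqref{A} says that $G\le Q$. On $[1,t_1)$ this follows from $G\le f'\le Q$. On $[0,1]$ we must show that
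\[
H(t):=Q(t)e^{k(1-t)}>e^{-\delta}.
\]
This is clear at $t=0$ and $t=1$, so it suffices to check it at an interior critical point $t=1-s$ of $H$. At such a point $f'=(1-\delta)Q$. By \eqref{rel} we also have $Q=s+(1-s)f'$, and so
\[
Q=\frac{s}{s+\delta-s\delta}.
\]
If $s\ge\delta$, this gives $Q\ge\frac12$. If $s\le\delta$, then \eqref{Qlow} gives $Q\ge e^{-p\delta}$. In both cases $Q>e^{-1}$. Using \eqref{Qlow} again,
\[
H=Q^{\delta}\,(Qe^{ps})^{1-\delta}\ge Q^\delta>e^{-\delta}.
\]

\medskip\noindent
{\it Proof of \eqref{A} for $t>t_1$.} Here $G=1+pf/t$ and $f>0$. By \eqref{Lprime}, inequality \eqref{A} is equivalent to $(1-1/f')/t\le c$. Since $f'\le t^p$,
\[
\frac{1-1/f'}t\le t^{-1}-t^{-p-1}\le\frac p{p+1}(p+1)^{-1/p}.
\]
The last expression is at most $c=p/(p+3)$ provided that
\[
(p+1)\log(p+1)-p\log(p+3)\ge0 .
\]
The left side vanishes at $p=1$, and its derivative in $p$ is $3\delta+\log(1-2\delta)$. This is a concave function of $\delta\in[0,\frac14]$ that is nonnegative at both endpoints. Thus \eqref{A} follows.

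\medskip\noindent
{\it Proof of \eqref{B}.} Since $1+cf>0$, we need only consider points where $r:=f'/G>1$. At such points $t<t_1$. Put
\[
\ell=(\log f')_+,\qquad\omega=\frac{p+2}p,\qquad N=\ell-\frac\omega2\ell^2 .
\]
From $t\ge(f')^{1/p}$ we get $t-1\ge\frac1p\log f'+\frac{\ell^2}{2p^2}$. As $k/p=1-\delta=(p+2)\delta$, it follows that
\[
0<\log r=\log f'+\delta-k(t-1)\le\delta(1+N).
\]
Furthermore $N\le1/(2\omega)$, so for $p\ge1$
\[
\delta(1+N)\le\frac{3p+4}{2(p+2)(p+3)}\le\frac7{24}.
\]
On $[0,\frac7{24}]$ we have $e^s-1\le\frac76s$, by convexity and because $e^{7/24}<1.34<1+\frac{49}{144}$. Hence $r-1\le\frac76\delta(1+N)$, and
\[
2(r-1)-\delta\le\frac43\delta\Big(1+\frac74N\Big)\le\frac43\delta\,e^{7N/4}.
\]
Let $A=121/56$. Since $0<f'\le e^\ell$,
\[
f'\,\big(2(r-1)-\delta\big)\le\frac43\delta\exp\Big(\frac{11}4\ell-\frac78\omega\ell^2\Big)\le\frac43\delta\,e^{A/\omega}.
\]
Now $A/\omega=A-s$ with $s=2A/(p+2)$, and $e^{-s}\le1/(es)$. Also $2e^{A-1}<6.4<3A$. Therefore
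\[
f'\,\big(2(r-1)-\delta\big)\le\frac{2e^{A-1}}{3A}(p+2)\delta<1-\delta .
\]
Finally, $t-1$ and $f'-1$ have the same sign, so by \eqref{rel}
\[
2f'(r-1)<1+\delta(f'-1)\le1+\delta t(f'-1)=1+cf .
\]
This is \eqref{B}. \hfill$\Box$

\medskip
The two lemmas combine to give a lower bound for the area of the torus.

\begin{proposition}\label{two}
Let $p>1$ and let $v\in C^\infty(T)$ be positive with $-\Delta v\ge f(v)$. If $T$ contains two disjoint $f'(v)$-discs, then $|T|>8\pi$.
\end{proposition}
{\bf Proof.} Since $\int_Tf(v)\le0$, we have $t_0:=\min v\le1$. Both \eqref{A} and \eqref{B} are strict at $t_0$. So there is a continuous function $\beta\ge0$, supported near $t_0$ and with $\beta(t_0)>0$, such that both inequalities remain true when $\beta$ is added to their left sides.

Let $L_n=L*\rho_n$ be standard mollifications of $L$, defined near the compact interval $I=v(T)$. They are smooth, increasing and concave, and $L_n\to L$ uniformly on $I$. As $L'$ is locally bounded and $f$ is continuous, $L_n'f-(L'f)*\rho_n\to0$ uniformly on $I$. Hence there are $\varepsilon_n\to0$ such that $G_n=e^{L_n}$ satisfies, on $I$,
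\[
G_n+\beta\le1+(c+L_n')f+\varepsilon_n,\qquad\frac{2f'(f'-G_n)_+}{G_n}+\beta\le1+cf+\varepsilon_n .
\]
Set $g=G_n(v)$, $V=f'(v)$, and
\[
S:=1-c\Delta v-\Delta\log g=1-\big(c+L_n'(v)\big)\Delta v-L_n''(v)|\nabla v|^2 .
\]
Then $\int_TS=|T|$. Since $-\Delta v\ge f(v)$, $L_n'\ge0$ and $L_n''\le0$, the two expressions for $S$ give
\[
S\ge1+cf(v)-\Delta\log g\qquad\text{and}\qquad S\ge1+\big(c+L_n'(v)\big)f(v).
\]
Consequently
\[
\max\Big\{g,\ -\Delta\log g+\frac{2V(V-g)_+}g\Big\}+\beta(v)\le S+\varepsilon_n\qquad\text{on }T .
\]
The maximum is positive everywhere, and by Lemma \ref{area} its integral over each of the two discs is at least $4\pi$. Integrating over $T$ and letting $n\to\infty$, we obtain
\[
|T|\ge8\pi+\int_T\beta(v)>8\pi .
\]
This proves the proposition. \hfill$\Box$

\medskip
The discs will be nodal domains. We say that $z$ is a singular zero of $\phi$ if $\phi(z)=0$ and $\nabla\phi(z)=0$. The following standard count is of the kind used in \cite{GGHL}.

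\begin{lemma}\label{nodal}
Let $V\in C^\infty(T)$ and let $\phi\not\equiv0$ solve $\Delta\phi+V\phi=0$ on $T$. If $\phi(-z)=-\phi(z)$ and $\phi$ has a singular zero, then $T$ contains two disjoint $V$-discs.
\end{lemma}
{\bf Proof.} By the local structure of nodal sets \cite{Ch}, the set $\Gamma=\{\phi=0\}$ consists of a finite graph and finitely many circles. The vertices of the graph are the singular zeros, and each has degree at least four. Hence the Euler characteristic of $\Gamma$ is
\[
\chi(\Gamma)=\sum_{\text{vertices}}\Big(1-\frac{\deg}2\Big)<0 .
\]
The nodal domains $D_j$ are connected noncompact surfaces of finite type, and $\chi(\Gamma)+\sum_j\chi(D_j)=\chi(T)=0$. So some nodal domain $D$ has $\chi(D)>0$, which means that it is simply connected. Then $-D$ is a simply connected nodal domain on which $\phi$ has the opposite sign, and so it is disjoint from $D$. The restrictions of $\phi$ show that both are $V$-discs. \hfill$\Box$

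\medskip\noindent
{\bf Proof of Theorem \ref{torus}.} Let $u>0$ solve \eqref{eq} with $|T|\le8\pi$.

\medskip\noindent
{\it Step 1. If $p\le2$, then $u$ is even after a translation.} As in \cite{GM2,GGHL}, we place the origin at a critical point of $u$ and compare $u$ with its reflection $\tilde u(z)=u(-z)$. The function $\phi=u-\tilde u$ is odd and has a singular zero at the origin. It solves $\Delta\phi+V\phi=0$ with
\[
V=\int_0^1f'\big(su+(1-s)\tilde u\big)\,ds .
\]
Let $v=(u+\tilde u)/2$. Since $f$ is convex, $-\Delta v\ge f(v)$. Since $f'$ is concave for $p\le2$, we have $V\le f'(v)$. If $\phi\not\equiv0$, then Lemma \ref{nodal} and Proposition \ref{two} give $|T|>8\pi$. Hence $u=\tilde u$.

\medskip\noindent
{\it Step 2. For every $p>1$, an even solution is one-dimensional.} Suppose that $\partial_eu\not\equiv0$ for all $e\ne0$. Each $\partial_eu$ is odd and solves $\Delta\phi+f'(u)\phi=0$. By Lemma \ref{nodal} and Proposition \ref{two},
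\begin{equation}\label{nosing}
\partial_eu\ \text{ has no singular zero, for any }e\ne0 .
\end{equation}
Consider the vector field
\[
X:=u_x\nabla u_y-u_y\nabla u_x .
\]
Up to a rotation, this is the field used in \cite{DGM} to study critical points of stable solutions.

Suppose that $X(z_0)=0$ and $\nabla u(z_0)\ne0$. Then $z_0$ is a singular zero of $\partial_eu$ for $e=(-u_y(z_0),u_x(z_0))$, contrary to \eqref{nosing}. So the zeros of $X$ are exactly the critical points of $u$. At a critical point $(x_0,y_0)$ the Hessian $M$ of $u$ is invertible, because a vector in its kernel would again contradict \eqref{nosing}. Near such a point,
\[
X=(\det M)\,\big(-(y-y_0),\ x-x_0\big)+\text{higher order terms}.
\]
Thus every zero of $X$ is isolated and has index $+1$. There is at least one zero, since $u$ has a maximum. This contradicts the Poincar\'e--Hopf theorem on $T$.

\medskip\noindent
{\it Step 3. A nonconstant one-dimensional solution forces $\mu_1(T)<1$.} Let primes on $u$ denote derivatives in a unit direction orthogonal to $e$, where $\partial_eu\equiv0$. By \eqref{rel} and \eqref{eq} we have $f'(u)=1-pu''/u$. Integrating by parts,
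\[
\mu_1(T)\int_T(u')^2\le\int_T(u'')^2=\int_Tf'(u)(u')^2=\int_T(u')^2-\frac p3\int_T\frac{(u')^4}{u^2}.
\]
If $u$ is not constant, the last integral is positive, and so $\mu_1(T)<1$. \hfill$\Box$

\begin{remark}
The condition $p\le2$ is used only in Step 1. We do not know whether all solutions with $\mu|T|\le8\pi$ are even about a point when $p>2$. This does not affect the Neumann problem, where evenness is automatic.
\end{remark}

\section{The Neumann problem on rectangles}

We now return to the original variables and prove the remaining statements.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Extend $u$ by even reflection across the sides of $\Omega$. This gives a weak solution on the torus $T=\R^2/(2a\Z\times2b\Z)$. It is smooth and positive by elliptic regularity and the strong maximum principle, and it is even in $x$ and in $y$.

Since $\mu|T|=4\mu ab\le8\pi$, Theorem \ref{torus} gives $e_1u_x+e_2u_y\equiv0$ for some $(e_1,e_2)\ne0$. By evenness in $y$ we also have $e_1u_x-e_2u_y\equiv0$. Hence $u$ depends only on $x$ or only on $y$.

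If $u=u(y)$ is nonconstant, we apply Step 3 above, which does not use the bound on the area, on the square torus of side $2b$. It gives $\mu>\pi^2/b^2>2\pi/(ab)$, a contradiction. So $u=u(x)$. By Step 3 on $T$, such a solution is constant if $\mu\le\pi^2/a^2$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{sharp}.} We have $J=1$ at nonzero constants. Part (i) follows from the expansion
\[
J\Big(1+s\cos\frac{\pi x}a\Big)=1+\frac{s^2}{2\lambda}\Big(\frac{\pi^2}{a^2}-\mu\Big)+o(s^2),\qquad s\to0 .
\]

For (ii) we use a Moser function concentrated at a corner. Fix $s>0$ and put
\[
\varepsilon=e^{-s(p+1)/4},\qquad v_p(z)=1+s\min\Big\{1,\ \frac{(\log(b/|z|))_+}{\log(1/\varepsilon)}\Big\}.
\]
As $p\to\infty$ we have $\|v_p\|_2\to1$ and
\[
\lambda^{-1}\|\nabla v_p\|_2^2=\frac{p-1}{p+1}\cdot\frac{2\pi s}{\mu ab}\to\frac{2\pi s}{\mu ab}.
\]
Since $v_p=1+s$ on a quarter disc of radius $\varepsilon b$,
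\[
\|v_p\|_{p+1}^2\ge(1+s)^2\Big(\frac{\pi b\,\varepsilon^2}{4a}\Big)^{2/(p+1)}\to(1+s)^2e^{-s}.
\]
Therefore
\[
\limsup_{p\to\infty}\ \min J\le\Big(1+\frac{2\pi s}{\mu ab}\Big)\frac{e^s}{(1+s)^2}=1-\Big(1-\frac{2\pi}{\mu ab}\Big)s+O(s^2),
\]
and this is less than $1$ if $s$ is small.

On the other hand, if $v$ depends only on $x$ or only on $y$, then
\[
\|v\|_{p+1}\le\|v\|_\infty\le\|v\|_2+a\|\nabla v\|_2 .
\]
By the Cauchy--Schwarz inequality, $J(v)\ge(1+\lambda a^2)^{-1}$. This lower bound tends to $1$, because $\lambda=\mu/(p-1)\to0$. So for large $p$ no such function minimizes $J$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}.} If $a\ge\pi b/2$, then $\mu_*=\pi^2/a^2$, and the equivalence in (i) follows from Theorems \ref{main} and \ref{sharp}(i). If $a<\pi b/2$, we apply Theorem \ref{sharp}(ii) with any $\mu$ strictly between $2\pi/(ab)$ and $\pi^2/a^2$.

For (ii), take $p=q-1$ and $\lambda=\mu_*/(q-2)$. If $v$ minimizes $J$, then so does $|v|$, and a multiple of $|v|$ solves \eqref{LNT}. By Theorem \ref{main}, $|v|$ is constant, and hence so is $v$. Thus $J\ge1$ with equality only at constants, which is \eqref{sob}. The statements on optimality follow from Theorem \ref{sharp}. \hfill$\Box$

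\begin{remark}
The period of the nonconstant positive periodic solutions of $-u''+\lambda u=u^p$ increases strictly with their energy, from $2\pi/\sqrt\mu$ to infinity \cite{Ya}. Theorem \ref{main} therefore gives a complete classification for $\mu ab\le2\pi$: problem \eqref{LNT} has exactly $2n+1$ solutions, where $n$ is the number of integers $j\ge1$ with $j^2\pi^2<\mu a^2$.
\end{remark}

\begin{remark}
For $a<\pi b/2$, the number $\mu_*$ is the best threshold valid for all $p$, but we do not determine the threshold for each fixed $p$. On these rectangles Theorem \ref{main} improves the bound of Theorem A when $p>4\pi b/a-8$.
\end{remark}

\end{document}
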